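# Stochastic monotonicity of random graphs conditioned on being connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raising the edge probability of a random graph can be realized by adding edges. We study whether this remains true after conditioning on connectivity, where the usual couplings and correlation inequalities are unavailable. We prove that it does for the Erdős–Rényi graph on $n\ge n_0$ vertices throughout the range $p\ge n^{-15/14}$, and more generally for rank-one inhomogeneous random graphs with bounded weights. The domination is exact: it has no error term and holds for arbitrarily close parameters. A key step is an identity that writes the centered number of edges as a term positively correlated with every increasing event, plus a weighted count of bridges. At the other end of the parameter range, we give an explicit rule that turns a $\mathbf p$-tree into a connected random mapping by adding one edge. This yields monotonicity near $p=0$ for every $n$. The range between these two results remains open.

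## 1. Introduction

Once the vertex set of a component of a random graph is known, the component is a smaller random graph conditioned on being connected. This paper concerns the dependence of that conditioned law on the edge density.

**The model:** Fix positive weights $w_1,\dots,w_n$ and $t>0$. Join each pair $i\ne j$ in $[n]=\{1,\dots,n\}$ independently with probability $1-\exp(-tw_iw_j)$. This is the rank-one graph of Aldous [1] and of Norros and Reittu [14]. Let $\mu_t$ be its law conditioned on being connected, so that for connected $G$
$$\mu_t(G)\ \propto\ \prod_{ij\in G}\big(\exp(tw_iw_j)-1\big). \tag{1.1}$$
Unit weights give the Erdős–Rényi graph $G(n,p)$ with $p=1-\exp(-t)$.

### 1.1. Connectivity and monotonicity

Write $\mu\preceq\mu'$ if samples of $\mu$ and $\mu'$ can be coupled so that the first is a subgraph of the second. The question is whether
$$\mu_s\preceq\mu_t\qquad\text{whenever } s\le t. \tag{1.2}$$

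The obvious approaches fail. Adding independent edges to a sample of $\mu_s$ gives too much weight to graphs with few bridges. Holley's criterion does not apply, because the intersection of two connected graphs need not be connected. Approximation in total variation is also insufficient, since (1.2) concerns arbitrarily small $t-s$ and events whose probability may be of order $\exp(-cn^2)$.

### 1.2. Motivation and outline

We prove (1.2) for large $n$, bounded weights and $s\ge n^{-15/14}$. This covers the dense regime and the whole sparse regime $t=c/n$, $c>0$, in which connectivity is exponentially unlikely. The question arises in two contexts.

(a) **Random-cluster measures with $q<1$:** Percolation conditioned on connectivity is the limit as $q\downarrow0$ of the random-cluster measure at fixed $p$. For $q\ge1$ these measures increase with $p$, but the proof uses positive association and does not extend to $q<1$; see [10].

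(b) **Conditioned branching processes:** Lyons, Peled and Schramm [12] proved that the Poisson Galton–Watson tree conditioned on survival increases stochastically with its mean. Statement (1.2) is an analogue for finite labelled graphs. It differs from the finite version proposed in [12, Section 6], which concerns largest components and is not addressed here.

**Organization of the paper:** Section 2 fixes notation, Section 3 states the results and Section 4 discusses them. The main theorem is proved in Sections 5–9, and the results on trees in Section 10.

## 2. Notation and preliminaries

### 2.1. Notation and conventions

Throughout, $n\ge3$ and $N=\binom n2$. Put $w(S)=\sum_{i\in S}w_i$ and $W=w([n])$. For a pair $e=ij$ and a vertex $v$, set
$$w_e=w_iw_j,\qquad \beta_e=\mathrm e^{tw_e}-1,\qquad \theta_e=\frac{tw_e}{\beta_e}\in(0,1),\qquad x_v=tw_vW .$$
Let $\kappa=\min(1,tn)$. We use the functions
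$$\varphi(x)=\log\frac{\sinh(x/2)}{x/2},\qquad \rho(x)=2\varphi'(x)=\coth\frac x2-\frac2x .$$
Both vanish at $0$. Since $\varphi''(x)=x^{-2}-(2\sinh(x/2))^{-2}>0$, both are increasing and $\varphi$ is convex. Moreover $\varphi(x)\sim x^2/24$ and $\rho(x)\sim x/6$ as $x\to0$, while $\varphi(x)\sim x/2$ as $x\to\infty$.

The letters $c,C$ denote positive constants that depend only on the bound $K$ in Assumption 3.1 and may change from line to line. All $o(\cdot)$ terms are uniform in the weights, in $t$ and in the events considered.

### 2.2. Graphs, bridges and increasing sets

A graph on $[n]$ is identified with its edge set, and $G+e=G$ if $e\in G$. Deleting a bridge from a connected graph leaves two components, called its *sides*. The *light side* is the side of smaller weight; in a tie it is the side not containing vertex $1$.

A *block* of a connected multigraph is a maximal connected subgraph without a cut vertex. Thus a bridge is a block. The numbers of vertices of the blocks, each reduced by one, sum to $n-1$.

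A set $U$ of connected graphs is *increasing* if it is closed under adding edges. We write $U^c$ for its complement among connected graphs. By Strassen's theorem [17], $\mu\preceq\mu'$ if and only if $\mu(U)\le\mu'(U)$ for every increasing $U$.

### 2.3. Trees and mappings

We use the weighted Cayley formula (see [15]): for nonempty $S$,
$$\sum_{T\text{ tree on }S}\ \prod_{e\in T}w_e=w(S)^{|S|-2}\prod_{v\in S}w_v. \tag{2.1}$$
Let $\mathbf p=(p_i)$ with $p_i=w_i/W$. The unrooted *$\mathbf p$-tree* has law $\mu_0(T)=\prod_ip_i^{\deg_T(i)-1}$, which is the limit of $\mu_t$ as $t\downarrow0$. A *connected $\mathbf p$-mapping* is a map $g:[n]\to[n]$ with independent values of law $\mathbf p$, conditioned to have exactly one cycle.

## 3. Results

### 3.1. Monotonicity of the conditioned rank-one graph

**Assumption 3.1.** There is a constant $K$ such that $1\le w_i\le K$ for all $i$.

**Theorem 3.2.** *Under Assumption 3.1 there exist $n_0$ and $c>0$, depending only on $K$, such that the following hold for $n\ge n_0$.*

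(i) *Let $t\ge n^{-15/14}$, let $U$ be increasing, and put $\delta=\min(\mu_t(U),\mu_t(U^c))$. Then*
$$t\,\frac{d}{dt}\mu_t(U)\ \ge\ \frac{c\,\kappa^2}{\log^2n}\ \delta\log\frac1\delta .$$

(ii) *If $n^{-15/14}\le s\le t$, then $\mu_s\preceq\mu_t$.*

Since $-\log(1-p)\ge p$, unit weights give the following.

**Corollary 3.3.** *For large $n$ and $n^{-15/14}\le p\le p'\le1$, the graphs $G(n,p)$ and $G(n,p')$, each conditioned on being connected, can be coupled so that the first is always a subgraph of the second.*

### 3.2. Adding one edge to a $\mathbf p$-tree

The next results hold for all $n$ and all positive weights.

**Theorem 3.4.** *Let $\mathcal T$ be a $\mathbf p$-tree and let $r$ be an independent vertex with law $\mathbf p$. One can choose a random vertex $v$ so that directing $\mathcal T$ towards $r$ and adding the arc $r\to v$ produces a connected $\mathbf p$-mapping. Given $\mathcal T$ and $r$, every value of $v$ has positive probability.*

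**Corollary 3.5.**

(i) *A uniform tree on $[n]$ can be turned into a uniform connected graph with $n$ edges by adding one edge.*

(ii) *There is $t_0>0$, depending on $n$ and the weights, such that $\mu_s\preceq\mu_t$ for $0\le s\le t\le t_0$.*

## 4. Discussion

(a) **Scope of the results:** We do not prove (1.2) in full. The range $t_0<t<n^{-15/14}$ is left open, as is $t>t_0$ when $n<n_0$. The missing range contains the scale $t\asymp n^{-3/2}$ that describes components of critical random graphs. The exponent $15/14$ has not been optimized, but the method needs a certain bridge count to concentrate, and we do not expect concentration at that scale.

(b) **Connection to existing results:** We know of no earlier proof of (1.2) in any of the ranges treated here. Besides [12], the closest results are the theorem of Luczak and Winkler [11] on growing random trees one vertex at a time, and the theorem of Smith and Tomon [16] that the poset of connected graphs is Sperner for large $n$. The latter provides matchings between consecutive levels of the poset, which is weaker than a coupling of their uniform laws.

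Several ingredients come from earlier work.

- Splitting a connected graph at a vertex underlies the classical recursions for counting connected graphs [13], and comparisons of conditioned Poisson variables are central in [12].
- Section 7 treats the conditioned rank-one graph as a tilt of a $\mathbf p$-tree, following Bhamidi, Sen and Wang [4], and uses the walk encodings of [1, 2]. For Erdős–Rényi connection probabilities see also [5].
- Section 8 rests on the theory of log-concave polynomials [3, 7, 9].
- The random time in Section 10 is modelled on the Poissonized birthday problem of Camarri and Pitman [8].

(c) **Role of the complete graph:** The analogue of (1.2) fails on general graphs. Take a path of $k$ doubled edges and join its ends by a single edge $e$. Under percolation conditioned on connectivity, with $\beta=p/(1-p)$, the odds that $e$ is present equal $\beta+k/(2+\beta)$. For $k\ge5$ this decreases near $\beta=0$.

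## 5. Proof preliminaries and outline

Assumption 3.1 is in force in Sections 5–9, and $n$ is large.

### 5.1. Outline of proof

The derivative of $\mu_t(U)$ is a covariance with the number of edges. Section 6 bounds this covariance from below by a multiple of the total influence of $U$, plus the covariance with a weighted count $R$ of bridges. Sections 7 and 8 show that the influence is large and that $R$ concentrates. The upper tail of $R$ is too heavy to handle extremely rare decreasing events, so Section 6 also gives a second bound for those. Section 9 combines the estimates.

### 5.2. The Poisson multigraph

Give each pair $e$ an independent Poisson$(tw_e)$ number of parallel edges, and condition on connectivity. Call the result $\mathbf G$. Its underlying simple graph $G$ has law $\mu_t$. Given $G$, an edge $e\in G$ has multiplicity one with probability $\theta_e$. From now on $\mathbb P$ and $\mathbb E$ refer to this conditioned model.

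Let $M$ be the number of edges of $\mathbf G$. The weight of a multigraph depends on $t$ only through the factor $t^M$, so
$$t\,\frac d{dt}\mu_t(U)=\operatorname{Cov}(\mathbf 1_U,M). \tag{5.1}$$
Comparing the weights of two multigraphs that differ by one edge gives, for $F\ge0$,
$$\mathbb E\sum_{e\text{ non-bridge of }\mathbf G}F(\mathbf G-e,e)=\mathbb E\sum_e tw_e\,F(\mathbf G,e). \tag{5.2}$$
The left sum counts parallel edges separately, and the right sum runs over all pairs.

Define the *influence* of an increasing set by
$$I(U)=\sum_e tw_e\,\mathbb P(G\notin U,\ G+e\in U).$$
Let $\mathbf b$ and $b$ be the numbers of bridges of $\mathbf G$ and $G$, so that $\mathbf b\le b$. Applying (5.2) with $F(\mathbf G,e)=\mathbf 1_U(G+e)$ and with $F=1$ gives
$$\operatorname{Cov}(\mathbf 1_U,M)=I(U)+\operatorname{Cov}(\mathbf 1_U,\mathbf b). \tag{5.3}$$

## 6. An exact decomposition of the number of edges

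Let $e=uv$ be a bridge of $G$, let $S$ be its side containing $u$, and put $\alpha=w(S)/W$. Define
$$\omega_e=1-\frac{\mathrm e^{\alpha x_v}-1}{\mathrm e^{x_v}-1}-\frac{\mathrm e^{(1-\alpha)x_u}-1}{\mathrm e^{x_u}-1},\qquad R(G)=\sum_{e\text{ bridge of }G}\theta_e\,\omega_e .$$
The definition of $\omega_e$ is symmetric in the two sides. By convexity the two fractions are at most $\alpha$ and $1-\alpha$. Also
$$\frac{\mathrm e^{\alpha x}-1}{\mathrm e^x-1}\ge\frac{\alpha x}{\mathrm e^x-1}\ge\alpha(1-x),\qquad 1-\frac{\mathrm e^{(1-\alpha)x}-1}{\mathrm e^x-1}=\frac{1-\mathrm e^{-\alpha x}}{1-\mathrm e^{-x}}\le\alpha(1+x).$$
Hence, for either side $S$,
$$0\le\omega_e\le t(w_u+w_v)\,w(S)\le2K^2t|S|. \tag{6.1}$$

The aim of this section is the following result.

**Proposition 6.1.** *For every $t>0$ and every increasing $U$,*
$$\operatorname{Cov}(\mathbf 1_U,M)\ \ge\ \tfrac12\rho(tn/2)\,I(U)+\operatorname{Cov}(\mathbf 1_U,R), \tag{6.2}$$
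$$\operatorname{Cov}(\mathbf 1_U,M)\ \ge\ \tfrac12\rho(tn/2)\,I(U)-2Kn\sqrt t\ \mu_t(U^c). \tag{6.3}$$

### 6.1. Conditioned Poisson variables

For $0<\lambda\le x$ and integers $d\ge1$, let
$$h_{\lambda,x}(d)=d+\Big(2\,\frac{\mathrm e^\lambda-1}{\mathrm e^x-1}-1\Big)\mathbf 1\{d=1\}-\lambda\coth\frac x2 .$$

**Lemma 6.2.** *Let $Z$ be Poisson$(\lambda)$ conditioned to be positive. Then $\mathbb E\,h_{\lambda,x}(Z)=0$, and for bounded nondecreasing $f$,*
$$\mathbb E[f(Z)h_{\lambda,x}(Z)]\ \ge\ \rho(x)\,\lambda\,\mathbb E[f(Z+1)-f(Z)].$$

**Proof:** Write $\pi_d=\mathbb P(Z=d)$. The first claim follows from $\pi_1=\lambda/(\mathrm e^\lambda-1)$, $\mathbb EZ=\lambda+\pi_1$ and $\coth(x/2)=1+2/(\mathrm e^x-1)$.

For the second claim it suffices to take $f=\mathbf 1\{\cdot>d\}$ with $d\ge1$. Since $j\pi_j=\lambda\pi_{j-1}$ for $j\ge2$,
$$\mathbb E[h_{\lambda,x}(Z);\,Z>d]=\lambda\pi_d-\frac{2\lambda}{\mathrm e^x-1}\,\mathbb P(Z>d).$$
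Furthermore
$$\frac{\mathbb P(Z>d)}{\pi_d}=\sum_{i\ge1}\frac{\lambda^i}{(d+1)\cdots(d+i)}\le\sum_{i\ge1}\frac{x^i}{(i+1)!}=\frac{\mathrm e^x-1-x}{x}.$$
Substituting gives the lower bound $\rho(x)\lambda\pi_d$, as required. ∎

### 6.2. Summing over branches

A *branch* is a pair $(v,S)$ in which $S$ is a component of $G-v$. Let $d(v,S)$ be the number of edges of $\mathbf G$ between $v$ and $S$, and put $\lambda(v,S)=tw_vw(S)$. For deterministic numbers $x(v,S)\ge\lambda(v,S)$, define
$$X=\frac12\sum_{\text{branches }(v,S)}h_{\lambda(v,S),\,x(v,S)}\big(d(v,S)\big).$$

**Lemma 6.3.** *We have $\mathbb EX=0$, and $\mathbb E[\mathbf 1_UX]\ge\frac12\rho(tn/2)I(U)$ for increasing $U$.*

**Proof:** Fix $v$ and condition on $\mathbf G-v$. Connectivity means exactly that $v$ sends an edge to every component $S$. The bundles of edges to different components are therefore independent. The size $d(v,S)$ of a bundle is Poisson$(\lambda(v,S))$ conditioned to be positive, and its endpoints in $S$ are independent, with probabilities proportional to their weights.

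Condition also on all bundles except the one to $S$. The conditional probability of $U$ given $d(v,S)=d$ is nondecreasing in $d$, so Lemma 6.2 applies. Summing over branches gives $\mathbb EX=0$ and
$$\mathbb E[\mathbf 1_UX]\ \ge\ \frac12\,\mathbb E\sum_v\sum_{r\ne v}\rho\big(x(v,S_v(r))\big)\,tw_vw_r\,\mathbf 1\{G\notin U,\ G+vr\in U\},$$
where $S_v(r)$ is the component of $r$ in $G-v$.

For any $v\neq r$ we have $S_v(r)\cup S_r(v)=[n]$, as one sees by following a path from any vertex until it first meets $\{v,r\}$. One of the two sets thus has at least $n/2$ vertices, and the corresponding $x$ is at least $tn/2$. The claim follows because $\rho$ is increasing and nonnegative. ∎

### 6.3. Proof of Proposition 6.1

**Proof of (6.2):** Take $x(v,S)=x_v$. The numbers $d(v,S)$ sum to $2M$. The branches with $d(v,S)=1$ correspond to the bridges of $\mathbf G$, two for each bridge. For each $v$, the numbers $\lambda(v,S)$ sum to $tw_v(W-w_v)$. Therefore
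$$M=m+X+\sum_{e\text{ bridge of }\mathbf G}\omega_e, \tag{6.4}$$
where $m$ is the constant
$$m=\frac12\sum_vtw_v(W-w_v)\coth\frac{x_v}2=n-1+\frac12\sum_vtw_v(W-w_v)\rho(x_v).$$
The last sum in (6.4) has conditional mean $R(G)$ given $G$, so Lemma 6.3 gives (6.2). We also obtain $\mathbb EM=m+\mathbb ER\ge m$.

**Proof of (6.3):** Now take $x(v,S)=\lambda(v,S)$ and call the resulting variable $X'$. Note that
$$h_{\lambda,\lambda}(d)=d+\mathbf 1\{d=1\}-2-\lambda\rho(\lambda).$$
Let $B$ be the number of blocks of $\mathbf G$ that are not bridges. The number of branches at $v$ equals the number of blocks containing $v$, so there are $n-1+\mathbf b+B$ branches. Since $\lambda(v,S)\le x_v$,
$$M=X'+n-1+B+\frac12\sum_{(v,S)}\lambda(v,S)\,\rho(\lambda(v,S))\ \le\ X'+m+B .$$
Together with $\mathbb EM\ge m$ and $\mathbb EX'=0$, this gives
$$\operatorname{Cov}(\mathbf 1_U,M)=-\mathbb E[\mathbf 1_{U^c}(M-\mathbb EM)]\ \ge\ \mathbb E[\mathbf 1_UX']-\mathbb E[\mathbf 1_{U^c}B].$$
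By Lemma 6.3 it remains to show that $\mathbb E[\mathbf 1_{U^c}B]\le2Kn\sqrt t\,\mu_t(U^c)$.

Let $\ell=1/(K\sqrt t)$. At most $n/\ell$ blocks have more than $\ell+1$ vertices. To count the others, call a pair *short* in a connected multigraph if it can be written as $vr$, where $v$ lies on every path from $r$ to vertex $1$ and is within distance $\ell$ of $r$. For each $r$, all such $v$ lie among the first $\ell$ steps of a fixed geodesic from $r$ to $1$. Hence there are at most $n\ell$ short pairs.

In each non-bridge block with at most $\ell+1$ vertices, choose an edge $e$ at the vertex of the block nearest to $1$. Then $e$ is not a bridge, and it is short in $\mathbf G-e$. Moreover, deleting a non-bridge edge preserves $U^c$. By (5.2), these blocks contribute at most $K^2t\,n\ell\,\mu_t(U^c)$ to $\mathbb E[\mathbf 1_{U^c}B]$. Since $n/\ell+K^2tn\ell=2Kn\sqrt t$, the proof is complete. ∎

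## 7. Tail bounds for the sides of bridges

For nonempty $S\subseteq[n]$, let $P(S)$ be the probability that the unconditioned graph induces a connected graph on $S$.

**Lemma 7.1.** *Let $o\in S$ and $\Pi=\prod_{v\in S\setminus\{o\}}(1-\mathrm e^{-tw_vw(S)})$. Then*
$$\frac{w_o}{w(S)}\,\Pi\le P(S)\le\Pi.$$

**Proof:** Give each $v\in S\setminus\{o\}$ an independent exponential clock $\xi_v$ of rate $tw_v$. Starting with $o$, process the discovered vertices one at a time, and allot them consecutive intervals of $[0,\infty)$ whose lengths are their weights. An undiscovered vertex becomes a neighbour of the current vertex if its clock falls in the current interval. By lack of memory, this is an exploration of the component of $o$. Hence $P(S)$ is the probability that
$$w_o+\sum_vw_v\mathbf 1\{\xi_v\le y\}>y\qquad\text{for all }0\le y<w(S).$$

This event is decreasing in the clocks. It forces all clocks to be at most $w(S)$, which has probability $\Pi$. This proves the upper bound.

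Conditioned to lie in $[0,w(S)]$, the clocks are independent and stochastically smaller than uniform variables, to which they converge in total variation as $t\downarrow0$. So $P(S)/\Pi$ is at least its limit as $t\downarrow0$. By (2.1), that limit is $w_o/w(S)$. ∎

For $a\ge1$, let $Y_a$ be the number of vertices in the union of all light sides of $G$ that have at least $a$ vertices. Put $\Phi=\varphi(tn)$.

**Lemma 7.2.** *At most $Y_a$ bridges of $G$ have a light side with at least $a$ vertices. Moreover, there is $C_0=C_0(K)$ such that the following holds if $t\ge n^{-2}$ and $a\Phi\ge C_0(\log n+t)$. For $k=1,2$ and every event $A$ of probability $\mathrm e^{-L}\le1/2$,*
$$\mathbb E\,Y_a^k\le C\Phi^{-k},\qquad \mathbb E[Y_a^k\mid A]\le C(L/\Phi)^k. \tag{7.1}$$

**Proof:** Two distinct bridges cut $G$ into three consecutive parts. Their light sides cannot be the two overlapping unions of consecutive parts, because those have total weight greater than $W$. So two light sides are either nested, or disjoint with no edge between them.

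Let $S_1,\dots,S_j$ be the maximal light sides with at least $a$ vertices, and let $S_0$ be the remaining vertices. All these sets are nonempty and induce connected graphs. Each $S_i$ with $i\ge1$ has exactly one outgoing edge, which goes to $S_0$. At most $|S_i|$ bridges lie in $S_i$ or leave it. This proves the first claim.

Now fix an ordered partition $(S_0,\dots,S_j)$ with $j\ge1$. Write $W_i=w(S_i)$, and suppose that $W_i\le W/2$ for $i\ge1$ and that $\sum_{i\ge1}|S_i|=y$. The probability of the structure just described is at most
$$\frac{\prod_{i=0}^jP(S_i)}{P([n])}\ \exp\Big(-t\sum_{i<l}W_iW_l\Big)\Big(\sum_e\beta_e\Big)^j. \tag{7.2}$$
Here $\sum_e\beta_e\le n^2\mathrm e^{K^2t}$. Since $t\ge n^{-2}$, Lemma 7.1 gives
$$P(S_i)\le2n^2\prod_{v\in S_i}\big(1-\mathrm e^{-x_vW_i/W}\big),\qquad P([n])\ge\frac1W\prod_v\big(1-\mathrm e^{-x_v}\big).$$
Substitute $1-\mathrm e^{-x}=x\,\mathrm e^{-x/2+\varphi(x)}$. The terms quadratic in the $W_i$ cancel. By convexity, $\varphi(x_vW_i/W)-\varphi(x_v)\le-\Phi/2$ for $i\ge1$, and this difference is nonpositive for $i=0$. Thus (7.2) is at most
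$$\mathrm e^{C(\log n+t)j}\ \mathrm e^{-\Phi y/2}\ \prod_{i=0}^j(W_i/W)^{|S_i|}. \tag{7.3}$$

To sum the product over partitions, consider the trees on $[n]$ that induce a tree on each $S_i$ and join each $S_i$, $i\ge1$, to $S_0$. By (2.1) their total weight is
$$\prod_vw_v\ \prod_{i=0}^jW_i^{|S_i|-2}\ \prod_{i=1}^jW_iW_0\ \ge\ W^{-j-2}\prod_vw_v\ \prod_{i=0}^jW_i^{|S_i|}.$$
A given tree arises from at most $(2n)^j$ ordered partitions. Applying (2.1) to $[n]$, the products in (7.3) sum to at most $(2nW)^j$.

Finally, $j\le y/a$. If $C_0$ is large enough, we obtain $\mathbb P(Y_a=y)\le\mathrm e^{-\Phi y/4}$ for $y\ge1$. Since $Y_a$ is either $0$ or in $[a,n]$,
$$\mathbb E\,\mathrm e^{\Phi Y_a/8}\le1+n\,\mathrm e^{-a\Phi/8}\le2 .$$
This gives the first bound in (7.1). It also gives $\mathbb P(\Phi Y_a/8>2L+z\mid A)\le\mathrm e^{-z}$ for $z\ge0$, which implies the second. ∎

## 8. Isoperimetry and concentration

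In this section $n^{-2}\le t\le(\log^2n)/n$, so that $t\le\beta_e\le2tw_e\le1$. We write $\operatorname{Ent}(f)=\mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef$.

### 8.1. Log-concavity and the exchange walk

We use the following published results.

**(BH)** [7, Theorem 4.10]. For a matroid on $N$ elements and $0<q\le1$, the polynomial $\sum_Aq^{-\operatorname{rk}(A)}\,y^{N-|A|}\prod_{e\in A}z_e$ is Lorentzian. The Lorentzian property is preserved by limits, positive rescaling of variables and polarization, and it is equivalent to strong log-concavity for homogeneous polynomials [7, Sections 2 and 3.1].

**(CGM)** [9, Lemma 11 and Corollary 2]. Let $\mathcal Z$ be a random set of fixed size $N$ with a strongly log-concave generating polynomial. Obtain $\mathcal Z^-$ by deleting a uniform element, and let $\mathcal Z'$ be a conditionally independent copy of $\mathcal Z$ given $\mathcal Z^-$. For $f\ge0$,
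$$\operatorname{Ent}\big(\mathbb E[f(\mathcal Z)\mid\mathcal Z^-]\big)\le(1-1/N)\operatorname{Ent}\big(f(\mathcal Z)\big). \tag{8.1}$$
For real $f$, put $V=N\max\,\mathbb E[(f(\mathcal Z')-f(\mathcal Z))^2\mid\mathcal Z]$. Then for $y\ge0$,
$$\mathbb P\big(|f(\mathcal Z)-\mathbb Ef(\mathcal Z)|\ge y\big)\le2\exp(-y^2/(2V)). \tag{8.2}$$

Apply (BH) to the graphic matroid of the complete graph. Multiply by $q^{n-1}$, let $q\downarrow0$, replace $z_e$ by $\beta_ez_e$, and polarize $y$ into $N$ variables. Up to normalization, the result is the generating polynomial of $\mathcal Z=G\cup J$, where $G\sim\mu_t$ and $J$ is a uniform subset of size $N-|G|$ of a set of $N$ dummy elements. So (CGM) applies to $\mathcal Z$.

Set $\mu_t=0$ on disconnected graphs, and put
$$z(H)=(N-|H|)\,\mu_t(H)+\sum_{e\notin H}\mu_t(H+e).$$
The graph part of $\mathcal Z^-$ equals $H$ with probability $z(H)/N$. Given $\mathcal Z^-$, the graph $G$ has the law $\sigma_H$ defined by
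$$\sigma_H(H)=\frac{(N-|H|)\,\mu_t(H)}{z(H)},\qquad \sigma_H(H+e)=\frac{\mu_t(H+e)}{z(H)}\quad(e\notin H).$$
Every atom of $\sigma_H$ has mass at least $t/(2N)\ge n^{-4}$. If $H$ is connected, then
$$1-\sigma_H(H)\le\max_e\beta_e\le2K^2t. \tag{8.3}$$
By the chain rule for entropy, (8.1) becomes
$$\operatorname{Ent}_{\mu_t}(f)\le\sum_Hz(H)\operatorname{Ent}_{\sigma_H}(f). \tag{8.4}$$

### 8.2. A lower bound on the influence

**Lemma 8.1.** *Let $U$ be increasing and let $\delta$ be either $\mu_t(U)$ or $\mu_t(U^c)$. Then*
$$I(U)\ \ge\ \frac{c\,\kappa}{\log^2n}\ \delta\log\frac1\delta .$$

**Proof:** For $y\in\{0\}\cup[n^{-4},1]$ we have $y\log(1/y)\le(1+4\log n)\,y(1-y)$. Applying (8.4) to the indicator of $U$ or of $U^c$ therefore gives
$$\delta\log\frac1\delta\le(1+4\log n)\sum_Hz(H)\,\sigma_H(U)\,\sigma_H(U^c).$$
Only graphs $H$ with one or two components contribute.

Suppose $H$ is connected. If $H\in U$, its term vanishes. Otherwise the term is at most $\mu_t(H)\sum_e\beta_e\mathbf 1\{H+e\in U\}$. These terms sum to at most $2I(U)$.

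Suppose $H$ has two components, of sizes $k$ and $n-k$. The weights $\beta_e$ of the pairs joining them sum to at least $tk(n-k)$. So the term of $H$ is at most
$$\sum_{e,e'}\mu_t(H+e)\,\frac{2tw_{e'}}{tk(n-k)}\,\mathbf 1\{H+e\notin U,\ H+e'\in U\},$$
where $e,e'$ range over those pairs. Put $G=H+e$. The indicator forces $G\notin U$ and $G+e'\in U$, and $e$ is a bridge of $G$ separating the ends of $e'$. For fixed $G$ and $e'$, the sides of these bridges that contain a given end of $e'$ are strictly nested, so their sizes are distinct. The terms with two components therefore sum to at most
$$2I(U)\sum_{k=1}^{n-1}\frac1{tk(n-k)}\le\frac{4(1+\log n)}{tn}\,I(U).$$
Adding the two contributions proves the lemma. ∎

### 8.3. Concentration for bridges with a small side

For $a\ge1$ write $R=R_a^-+R_a^+$, where $R_a^-$ is the contribution of the bridges whose light side has fewer than $a$ vertices.

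**Lemma 8.2.** *For every event $A$ of probability $\mathrm e^{-L}\le1/2$,*
$$\big|\mathbb E[R_a^-\mid A]-\mathbb ER_a^-\big|\le C\,ta^2\sqrt{nL}\,\log n .$$

**Proof:** Adding a new edge $ij$ to a connected graph destroys the bridges that separate $i$ from $j$. It creates no bridge and leaves the sides of the others unchanged. By nesting, at most $2a$ of the destroyed bridges have a light side with fewer than $a$ vertices. So by (6.1), adding an edge lowers $R_a^-$ by an amount between $0$ and $\Delta=4K^2ta^2$. Comparing each with their union, any two graphs in the support of $\sigma_H$ have values of $R_a^-$ within $\Delta$ of each other.

At most $2n$ edges of $G$ lie in a cut of size at most two. Indeed, take a spanning tree and then a maximal forest among the remaining edges. The ends of any other edge are joined by three edge-disjoint paths.

If the element deleted from $\mathcal Z$ is not one of these $2n$ edges, then $H$ is connected and $R_a^-(H)=R_a^-(G)$. In that case (8.3) shows that the exchange step changes $R_a^-$ with probability at most $2K^2t$. Hence (8.2) holds for $R_a^-$ with
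$$V\le(2n+2K^2tN)\,\Delta^2\le C\,t^2a^4\,n\log^2n .$$
Given $A$, the tail bound (8.2) is multiplied by at most $\mathrm e^L$. Integrating it gives $\mathbb E[\,|R_a^--\mathbb ER_a^-|\mid A]\le C\sqrt{VL}$. ∎

## 9. Completing the proof of Theorem 3.2

Part (ii) follows from part (i) by Strassen's theorem. For (i), we may assume $\delta>0$. Let $A$ be whichever of $U$ and $U^c$ has probability $\delta$, and put
$$L=\log(1/\delta)\ge\log2,\qquad \eta=\kappa^2/\log^2n .$$
By (5.1) we must show that $\operatorname{Cov}(\mathbf 1_U,M)\ge c\,\eta\,\delta L$.

### 9.1. The sparse regime

Suppose $n^{-1/14}\le tn\le\log^2n$. Then $\kappa\ge n^{-1/14}$, $t\le\kappa(\log^2n)/n$ and $\Phi\ge c\kappa^2$. Since $\rho(tn/2)\ge c\kappa$, Lemma 8.1 gives
$$\tfrac12\rho(tn/2)\,I(U)\ge c\,\eta\,\delta L. \tag{9.1}$$
It suffices to show that the second term on the right of (6.2) or of (6.3) is at least $-o(\eta\delta L)$.

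Take $a=\kappa^{-2}\log^2n$, which satisfies the hypothesis of Lemma 7.2 for large $n$. By Lemma 8.2,
$$\big|\mathbb E[R_a^-\mid A]-\mathbb ER_a^-\big|\le C\kappa^{-3}n^{-1/2}(\log n)^7L=o(\eta L), \tag{9.2}$$
because $\kappa^{-5}n^{-1/2}\le n^{-1/7}$. By (6.1) and Lemma 7.2 we have $0\le R_a^+\le2K^2tY_a^2$, and hence
$$\mathbb ER_a^+\le Ct\kappa^{-4}=o(\eta),\qquad \mathbb E[R_a^+\mid A]\le C\kappa^{-3}n^{-1}(\log n)^2L^2. \tag{9.3}$$
Let $L_0=\kappa^5n/\log^5n$. There are three cases.

(a) **$A=U$.** Then $\operatorname{Cov}(\mathbf 1_U,R)=\delta(\mathbb E[R\mid A]-\mathbb ER)$. This is at least $-o(\eta\delta L)$ by (9.2), the first bound in (9.3) and $R_a^+\ge0$. Apply (6.2).

(b) **$A=U^c$ and $L\le L_0$.** Then $\operatorname{Cov}(\mathbf 1_U,R)=-\delta(\mathbb E[R\mid A]-\mathbb ER)$. The second bound in (9.3) is at most $C\eta L/\log n$. With (9.2), the covariance is again at least $-o(\eta\delta L)$. Apply (6.2).

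(c) **$A=U^c$ and $L>L_0$.** Then
$$\frac{2Kn\sqrt t}{\eta L}\le C\kappa^{-13/2}n^{-1/2}\log^8n\le Cn^{-1/28}\log^8n=o(1).$$
Apply (6.3).

This proves (i) in the sparse regime.

### 9.2. The dense regime

Suppose $tn\ge\log^2n$. Then $\Phi\ge tn/3$, so Lemma 7.2 applies with $a=1$. Since $b\le Y_1$,
$$\mathbb Eb+\mathbb E[b\mid A]\le CL/\log^2n. \tag{9.4}$$

Let $Q$ be the unconditioned product law. Then $Q(A)\le\delta$ and $Q(\cdot\mid A)=\mu_t(\cdot\mid A)$. The subadditivity of entropy for product measures [6, Chapter 4], applied to $\mathbf 1_A$, gives
$$\delta L\le\sum_{G\in A}\mu_t(G)\Big[\sum_{e\notin G}tw_e\mathbf 1\{G+e\notin A\}+\sum_{e\in G}\log(1+1/\beta_e)\,\mathbf 1\{G-e\notin A\}\Big].$$
Here a disconnected graph counts as lying outside $A$.

We have $\log(1+1/\beta_e)\le4\theta_e\log n$. Indeed, if $tw_e\ge1$ the left side is at most $1/\beta_e\le\theta_e$. Otherwise $\theta_e\ge1/2$, and the left side is at most $\log(1+1/t)\le2\log n$.

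If $A=U^c$, the first inner sum contributes $I(U)$, and only bridges contribute to the second. If $A=U$, the first inner sum vanishes. In the second, the non-bridge edges contribute at most $4I(U)\log n$, since $\mu_t(G)\theta_e=\mu_t(G-e)\,tw_e$. In both cases
$$\delta L\le4\log n\,\big(I(U)+\delta\,\mathbb E[b\mid A]\big).$$
Also $|\operatorname{Cov}(\mathbf 1_U,\mathbf b)|\le\delta(\mathbb Eb+\mathbb E[b\mid A])$. Combining these bounds with (5.3) and (9.4),
$$\operatorname{Cov}(\mathbf 1_U,M)\ge\delta L\Big(\frac1{4\log n}-\frac C{\log^2n}\Big)\ge\eta\,\delta L$$
for large $n$. This completes the proof of Theorem 3.2. ∎

## 10. Adding one edge to a $\mathbf p$-tree: Proof of Theorem 3.4

### 10.1. Construction of the new edge

For $\lambda>0$ define a measure $\nu_\lambda$ on $[n]$, with total mass $|\nu_\lambda|$, and a function $F$ by
$$\nu_\lambda(i)=\frac{p_i^2}{1+\lambda p_i},\qquad F(\lambda)=\mathrm e^{-\lambda}\prod_i(1+\lambda p_i).$$
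Thus $F(\lambda)$ is the probability that a Poisson$(\lambda)$ sample from $\mathbf p$ contains no repeat. Since $\sum_ip_i=1$,
$$-F'(\lambda)/F(\lambda)=\lambda|\nu_\lambda|. \tag{10.1}$$

Choose $v$ as follows, with steps 1–3 independent of $(\mathcal T,r)$.

1. Sample $\lambda$ with density $F(\lambda)|\nu_\lambda|/Z_0$, where $Z_0$ is the normalizing constant.
2. Mark each vertex $i$ independently with probability $\lambda p_i/(1+\lambda p_i)$.
3. Independently of the marks, choose a target vertex with law $\nu_\lambda/|\nu_\lambda|$.
4. Walk in $\mathcal T$ from $r$ towards the target. Let $v$ be the first vertex, possibly $r$ itself, that is marked or is the target.

### 10.2. The law of the resulting mapping

Fix a tree $T$ and vertices $r,v$. Let $\mathcal C$ be the vertex set of the path from $r$ to $v$, and let $T_v$ be the set of vertices whose path to $r$ contains $v$. Put
$$F_{\mathcal C}(\lambda)=F(\lambda)\prod_{i\in\mathcal C}(1+\lambda p_i)^{-1}.$$

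The walk stops at $v$ exactly when $\mathcal C\setminus\{v\}$ is unmarked and one of the following holds: the target is $v$, or $v$ is marked and the target is in $T_v\setminus\{v\}$. Given $\lambda$, this has probability
$$\frac{\nu_\lambda(v)+\lambda p_v\,\nu_\lambda(T_v)}{|\nu_\lambda|}\prod_{i\in\mathcal C}(1+\lambda p_i)^{-1}.$$
The triple $(T,r,v)$ therefore has probability
$$\frac{\mu_0(T)\,p_rp_v}{Z_0}\int_0^\infty F_{\mathcal C}(\lambda)\Big[\frac{p_v}{1+\lambda p_v}+\lambda\,\nu_\lambda(T_v)\Big]d\lambda\ >\ 0. \tag{10.2}$$

Now fix a mapping $g$ with a single cycle $\mathcal C$. It arises from exactly one triple for each $v\in\mathcal C$, obtained by deleting the arc of the cycle that enters $v$. For each of these triples, counting in-degrees gives $\mu_0(T)p_rp_v=\prod_ip_{g(i)}$. The set $T_v$ consists of the vertices whose orbit first meets $\mathcal C$ at $v$, so these sets partition $[n]$.

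Sum (10.2) over $v\in\mathcal C$. By (10.1), the integrand becomes
$$F_{\mathcal C}(\lambda)\Big[\sum_{v\in\mathcal C}\frac{p_v}{1+\lambda p_v}+\lambda|\nu_\lambda|\Big]=-F_{\mathcal C}'(\lambda).$$
Its integral is $F_{\mathcal C}(0)=1$. Hence $g$ has probability $Z_0^{-1}\prod_ip_{g(i)}$, which proves Theorem 3.4. ∎

### 10.3. Proof of Corollary 3.5

**Proof of (i):** Take $\mathbf p$ uniform. By (10.2), the conditional probability that $v=r$ given $\mathcal T$ does not depend on $\mathcal T$. The same holds for the event that $v$ is adjacent to $r$, because the two orientations of a tree edge give complementary sets $T_v$. So $\mathcal T$ remains uniform after conditioning on $|\mathcal C|\ge3$. Under this conditioning the mapping is uniform among those with a single cycle of length at least three. Each connected graph with $n$ edges underlies exactly two such mappings, so $\mathcal T+rv$ is uniform.

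**Proof of (ii):** Add to $\mathbf G$ an independent Poisson$(tw_i^2/2)$ number of loops at each vertex $i$. This does not affect $G$. Up to a common factor, a connected multigraph with $n$ edges has weight $\prod_ew_e$, halved if its cycle is a loop or a double edge. It underlies one mapping in those two cases and two mappings otherwise. So, given that it has $n$ edges, the multigraph is distributed as that of a connected $\mathbf p$-mapping. Let $\mu'$ be the law of the simple graph $\mathcal T+rv$, with a loop discarded. It follows that for some $\gamma>0$,
$$\mu_t=\mu_0+\gamma t\,(\mu'-\mu_0)+O(t^2)\qquad(t\downarrow0).$$

Let $U$ be a nonempty increasing set.

- If $U$ contains all trees, then $\mu_t(U)=1$ for all $t$.
- If $U$ contains no tree, then $\mu_t(U)$ is analytic at $0$, vanishes there and is positive for $t>0$. It is therefore increasing near $0$.
- Otherwise, since any two trees are linked by single edge exchanges, there are a tree $T\notin U$ and an edge $e$ with $T+e\in U$. The positivity in (10.2) gives $\mu'(U)>\mu_0(U)$, so the analytic function $\mu_t(U)$ has positive derivative near $0$.

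There are finitely many sets $U$, so a common $t_0$ exists. ∎
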